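\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Count}{\mathrm{Count}}

\title{An Optimal Oblivious Search Tree for Integer Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblivious search tree keeps a dynamic set of keys at an untrusted server and supports Insert, Delete and Predecessor, while its memory accesses reveal nothing about the operations. Jacob, Larsen and Nielsen proved that oblivious stacks, queues, priority queues and search trees all need $\Omega(\log n)$ probes per operation. The first three bounds are known to be tight. For search trees with $w$-bit keys, running an integer search structure on an optimal oblivious RAM costs $O(\log n\cdot\min\{\log w,\log_w n\})$ probes, which ranges from $\log n\log\log n$ to $\log^{3/2}n$ as $w$ grows from $\log n$ to $2^{\sqrt{\log n}}$. We close this gap with an oblivious search tree that makes $O(\log n)$ amortized probes for every word size. The client needs $w^{O(1)}$ words of memory if $w\geq\log^{1+\varepsilon}n$, and $2^{\log^{\varepsilon}n}$ words otherwise. Our starting point is an idea from the external memory priority queue of Jiang and Larsen: hashed summaries that occasionally err make a tree of large degree affordable.
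\end{abstract}

\section{Introduction}
Search trees are the standard way to index ordered data, and they underlie range queries in databases. In this paper a search tree is any data structure that maintains a set $S$ of \emph{keys}, which are positive $w$-bit integers, under the following operations:
\begin{itemize}
\item Insert$(x)$: Add $x$ to $S$.
\item Delete$(x)$: Remove $x$ from $S$ if it is present.
\item Predecessor$(x)$: Return the largest key of $S$ that is at most $x$, or $0$ if there is none.
\end{itemize}
When the index is stored at an untrusted server, encrypting it is not enough, since the path of a search already tells the server where the key lies. Encrypted search systems therefore use search trees that also hide their access pattern \cite{oblix}.

\paragraph{Oblivious Cell Probe Model.}
We use the model of Larsen and Nielsen \cite{LN}. A server holds an array of words of $w\geq\log n$ bits, where $n$ is the number of operations. A client has $m$ words of private memory and access to a private random function. It receives the operations one at a time and must answer each before it sees the next. A \emph{probe} reads or writes one word at the server, and only probes are counted. The \emph{view} of the server consists of the addresses probed during each operation. Contents are assumed to be hidden.

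A quantity is \emph{negligible} if it is $n^{-\omega(1)}$. A data structure is \emph{oblivious} if its views on any two fixed sequences of $n$ operations have negligible statistical distance. We also require that, on each fixed sequence, all answers are correct except with negligible probability. As usual, replacing the random function by a pseudorandom function gives computational security.

\paragraph{Oblivious Search Trees.}
Wang et al.\ \cite{ODS} began the systematic study of oblivious data structures, and gave a search tree with $O(\log^2n)$ probes per operation. Larsen and Nielsen \cite{LN} proved an $\Omega(\log n)$ lower bound for oblivious arrays, also called oblivious RAMs (ORAMs). Jacob, Larsen and Nielsen \cite{JLN} extended it to stacks, queues, priority queues and search trees. These bounds are amortized and hold whenever $m\leq n^{1-\Omega(1)}$. They are tight for stacks and queues \cite{ODS}, for priority queues \cite{JLS,Shi} and for arrays \cite{Opt}.

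Search trees are the exception. The best upper bound we are aware of comes from running a $y$-fast trie \cite{Willard} or a dynamic fusion tree \cite{PT14} on the optimal ORAM of \cite{Opt}. This takes $O(\log n\cdot\min\{\log w,\log_w n\})$ probes. Such a simulation cannot reach $O(\log n)$: already for $w=2\log n$, predecessor search needs $\Omega(\log\log n)$ memory accesses \cite{PT07}, and the ORAM spends $\Omega(\log n)$ probes on each of them. The question is whether the cost of searching and the cost of hiding really have to multiply.

\paragraph{Our Result.}
We show that they do not.

\begin{theorem}\label{thm:main}
Fix a constant $0<\varepsilon\leq1$, and suppose that $m\geq w^8$ and $w\log m\geq\log^{1+\varepsilon}n$. There is an oblivious search tree that, starting from the empty set, performs any $n$ operations with $O(\log n)$ amortized probes per operation.
\end{theorem}

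With the lower bound of \cite{JLN}, this determines the complexity of oblivious search trees as $\Theta(\log n)$ for all such $w$ and $m\leq n^{1-\Omega(1)}$. If $w\geq\log^{1+\varepsilon}n$, the second assumption holds automatically. If $w=\Theta(\log n)$, it asks for $m=2^{\log^{\varepsilon}n}=n^{o(1)}$. The theorem does not cover $w=\Theta(\log n)$ with a polylogarithmic client. Longer sequences on sets of at most $n$ keys can be handled by copying the set into a new instance after every $n$ operations.

The main idea comes from Jiang and Larsen \cite{JL}. They speed up an external memory priority queue by raising the degree of a buffered tree from $2$ to $\log^{0.01}n$. This is affordable because the step that is repeated many times touches only hashed summaries with $O(\log\log n)$ bits per key, and the rare false positives are repaired afterwards. We use the same idea to answer a yes/no question about a prefix of a key obliviously in $O(\log n/\log w)$ probes, with a small chance of error. A predecessor search needs $O(\log w)$ such questions.

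Obliviousness creates two difficulties that do not arise in \cite{JL}. First, different keys share a summary, and reading a summary twice would reveal this. We keep several copies of each summary and let the summaries higher in the tree determine which copy is still unread. Second, the server must not notice when an error is repaired. We therefore access a second, exact structure in every operation. Almost all of these accesses are dummies, which makes that structure cheap to maintain.

\paragraph{Related Work.}
Our division of time into levels follows the hierarchical ORAM of Goldreich and Ostrovsky \cite{GO}. In that framework, Bloom filters were used by Williams, Sion and Carbunar \cite{WSC}, non-constant growth factors by Kushilevitz, Lu and Ostrovsky \cite{KLO}, and cuckoo hashing with a stash \cite{KMW} by Goodrich and Mitzenmacher \cite{GM}. We permute our summaries with the swap-or-not shuffle of Hoang, Morris and Rogaway \cite{HMR}. Keeping only a few hash bits per key on each level is also the basis of the external memory hash tables of Iacono and P\u{a}tra\c{s}cu \cite{IP} and of Conway, Farach-Colton and Shilane \cite{CFS}.

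The closest work is MegaBlocks \cite{Mega}, an ORAM with a sublogarithmic number of probes when logical words are much shorter than server words, matching a lower bound of Komargodski and Lin \cite{KL}. If $w$ is a large power of $\log n$, collision-free signatures of prefixes are much shorter than a word, and such an ORAM could presumably replace our filter tree. This route is not available for $w=\Theta(\log n)$, where one signature fills a word.

\section{Data Structure}\label{sec:data}
\subsection{Previous Solution}
We use two known results as black boxes.

\begin{theorem}[Asharov et al.\ \cite{Opt}]\label{thm:oram}
In the model above, an initially zero array of $O(n)$ words can be maintained obliviously under $O(n)$ reads and writes, with $O(n\log n)$ probes in total and $O(1)$ words of client memory.
\end{theorem}

The only cryptographic ingredient of \cite{Opt} is a pseudorandom function, so the construction is statistically secure when it is given a private random function.

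\begin{theorem}[P\u{a}tra\c{s}cu and Thorup \cite{PT14}]\label{thm:fusion}
A set of $w^{O(1)}$ keys of $O(w)$ bits, each with $O(1)$ words of data, can be maintained on a word RAM in linear space with insertions, deletions, predecessor queries and successor queries in $O(1)$ worst-case time.
\end{theorem}

We call the latter structure a \emph{fusion tree}. The two theorems imply Theorem \ref{thm:main} when $w>n^{1/10}$. From now on we assume that $w\leq n^{1/10}$ and that $n$ is sufficiently large.

The $y$-fast trie \cite{Willard} cuts $S$ into small \emph{buckets} at certain keys called \emph{separators}, and stores all prefixes of the separators in a dictionary. To search for $x$, it finds the longest prefix of $x$ in the dictionary by binary search on the length. That prefix identifies the bucket of $x$. If the buckets are fusion trees, the binary search is the only step that takes more than constant time. On an ORAM, its $O(\log w)$ questions cost $O(\log n)$ probes each.

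\subsection{Our Data Structure}\label{sec:ours}
A hierarchical ORAM whose levels grow by a factor $t$ has only $\log_tn$ levels. But if each level is a single table, every item is reshuffled $t$ times per level, and nothing is gained. We move the full items only once per level, through a buffered tree of degree $t=w^{\Theta(1)}$, and reshuffle only their summaries.

\paragraph{Parameters.}
Write $\lceil x\rceil_2$ for the least power of two that is at least $x$. Let
\[
\gamma=\varepsilon/20,\quad \kappa=\lceil\log^{1+\gamma}n\rceil,\quad t=\lceil w^{\gamma}\rceil_2,\quad K=\lceil10/\gamma\rceil_2,\quad P=\lceil w^6\rceil_2,\quad W=\kappa P.
\]
Let $s=O(1)$ be the least integer with $t^s>w$, and let
\[
u=s\log t,\qquad T_\ell=t^\ell\lceil2Wu\rceil_2,\qquad d_\ell=\log(t^3T_\ell),\qquad f=K\log t .
\]
Then $K=O(1)$, $u$ and $f$ are $O(\log w)$, $t^K\geq w^{10}$ and $tT_0=o(w^8)$. Any quantity of the form $n^{O(1)}2^{-\Omega(\kappa)}$ is negligible. The product $w\log m$ is at least $w$ and at least $\log^{1+\varepsilon}n$. It is therefore at least $w^{5\gamma}(\log n)^{(1+\varepsilon)(1-5\gamma)}\geq w^{5\gamma}\log^{1+\gamma}n$, which gives
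\begin{equation}\label{eq:slack}
t^4\log w\cdot(1+\kappa/\log m)=O(w).
\end{equation}

\paragraph{Epochs and levels.}
We cut the sequence of operations into \emph{windows} of $W$ operations, assuming without loss of generality that $W$ divides $n$. For each $\ell\geq0$ we cut the sequence of windows into \emph{$\ell$-epochs} of $t^\ell$ windows. Let $H=O(\log n/\log w)$ be the least integer with $t^H\geq n/W$. There are levels $0,\dots,H-1$. Level $\ell$ \emph{covers} the completed $\ell$-epochs inside the current $(\ell+1)$-epoch. Thus levels $0,\dots,\ell-1$ together cover exactly the completed windows of the current $\ell$-epoch.

\paragraph{Separators and values.}
We treat $0$ as a permanent member of $S$. A random function \emph{marks} each possible key independently with probability $1/P$, except that $0$ is always marked. Let $S_0$ be the set at the start of the current window. The separators are the marked keys of $S_0$. For a bit string $q$ of length at most $w$, let $\Val(q)=1$ if $q$ is a prefix of a separator, and $\Val(q)=0$ otherwise. Values change only between windows. The \emph{initial value} of $q$ is $1$ exactly when $q$ consists of zeros.

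\paragraph{Records and summaries.}
At the end of each window we create \emph{records} for the strings that were asked about or changed. A record holds a string, a value and a \emph{depth} in $\{0,\dots,H\}$. It is of one of three kinds: \emph{regular}, \emph{stray} or \emph{exact}. The last two kinds will be rare. The \emph{batch} of a completed epoch is obtained from the records of its windows by merging all records with the same string and kind. The merged record has the latest of their values and the largest of their depths. Each level has one batch for each epoch that it covers.

A random function $h$, fixed throughout, maps strings to $d_H+f$ bits. On level $\ell$, the \emph{group} of $q$ is the first $d_\ell$ bits of $h(q)$, and the \emph{fingerprint} of $q$ is the next $f$ bits. The \emph{regular summary} of a group in a batch lists the fingerprint, value and depth of each regular record of that batch in that group. If there are more than $K$ such records, it is just the symbol \emph{full}. \emph{Stray summaries} are defined in the same way. A summary takes $O(\log w)$ bits.

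\medskip
The data structure has the following components.
\begin{enumerate}
\item The \emph{base structure} is a $y$-fast trie for $S_0$, stored in the ORAM of Theorem \ref{thm:oram}. The separators form a sorted doubly linked list. Each separator has a fusion tree for its bucket, which consists of the keys from that separator up to, but excluding, the next one. The dictionary maps each $q$ with $\Val(q)=1$ to the smallest and the largest separator extending $q$. It hashes strings randomly to $\lceil n/w^3\rceil$ slots, and each slot is a fusion tree with room for $\kappa$ strings.
\item The \emph{filter tree} is a complete $t$-ary tree with levels $0,\dots,H-1$. The nodes on level $\ell$ are named by strings of $\ell\log t$ bits, and a node is responsible for the $t^3T_0$ groups that begin with its name. For each batch of its level, the node has a \emph{buffer} and a \emph{filter}. The buffer has room for $2T_0$ records and holds the regular records of these groups. The filter is the packed array of their regular summaries.
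\item Each level $\ell$ has a \emph{shuffled array} of $2K\cdot2^{d_\ell}$ \emph{cells}. For each group $p$ and each $0\leq c<K$, the cell $(p,c)$ contains the regular summaries of $p$ in all batches of the level. So there are $K$ identical copies per group. The other half of the cells are dummies. A cell has $O(t\log w)$ bits. The cells are packed into words in a secret order.
\item Each level has a \emph{cuckoo table}, which maps names to $O(1)$ words and is read with $O(1)$ probes. For each string $q$ with an exact record on this level, the name $q$ maps to the value of the latest such record. For each group $p$ with a stray record on this level and each $c<K$, the name $(p,c)$ maps to the stray summaries of $p$ in all batches. The stray and exact records themselves are kept in a \emph{log} in the ORAM, with room for $w^3$ records per window.
\item The client keeps the updates of the current window, the strings asked about in this window, and a stash of at most $\kappa$ entries for each cuckoo table.
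\end{enumerate}
If one of these capacities, or a time budget stated below, is exceeded, we say that the structure \emph{overflows}, and the client aborts. We show in Section \ref{sec:analysis} that this has negligible probability. Until then we ignore overflows and assume that the ORAM answers correctly.

\section{Invariants}\label{sec:inv}
There are two ways to ask for $\Val(q)$. The procedure Lookup$(q)$ uses the summaries and may err. The procedure ExactLookup$(q)$ uses the exact records and never errs, but only a few of its calls may be real. Both read a number of levels starting from level $0$, and make dummy probes on the remaining levels.

\begin{definition}[Depth and Count]
The \emph{depth} of a call to Lookup is the number of levels on which it reads a real cell. It becomes the depth of the record created for that call. For a group $p$ of level $\ell$, consider the calls to Lookup made so far in the current window, together with the regular and stray records on levels $0,\dots,\ell-1$. Then $\Count(\ell,p)$ is the number of these calls and records that have depth greater than $\ell$ and whose string has a hash beginning with $p$.
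\end{definition}

\begin{definition}[Search Order]
The \emph{search order} lists the regular and stray records by increasing level. Within a level it goes from the newest batch to the oldest, and within a batch regular records come before stray records.
\end{definition}

The first two invariants say that the stored information is up to date.

\begin{invariant}[Base]\label{inv:base}
The base structure represents $S_0$. For each key $x$ named by an update in the current window, the client knows the bucket into which $x$ falls and the largest key of $S_0$ that is smaller than $x$.
\end{invariant}

\begin{invariant}[Values]\label{inv:val}
If a string $q$ has a regular or stray record, then its first record in the search order has value $\Val(q)$. Otherwise $\Val(q)$ is the initial value. Similarly, the latest exact record of $q$ has value $\Val(q)$, and if there is none, $\Val(q)$ is the initial value.
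\end{invariant}

The other two ensure that no cell and no name is requested twice from the same table.

\begin{invariant}[Single Visit]\label{inv:single}
For each string $q$ and each $\ell$-epoch, at most one call Lookup$(q)$ has depth greater than $\ell$, and at most one call ExactLookup$(q)$ requests the name $q$ on level $\ell$.
\end{invariant}

\begin{invariant}[Copies]\label{inv:copies}
For each group $p$ of level $\ell$, the cells of $p$ that have been read in the current $\ell$-epoch are the cells $(p,c)$ with $c<\Count(\ell,p)$, and each of them has been read once.
\end{invariant}

All four invariants hold at the start. They will continue to hold even when Lookup gives wrong answers.

\section{Operations}\label{sec:ops}
Besides Lookup and ExactLookup, the operations use four procedures:
\begin{itemize}
\item Locate$(x)$ finds the bucket into which $x$ falls.
\item Commit$()$ ends a window. It updates the base structure and creates the records of the window.
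\item PushDown$(\ell)$ turns the $t$ batches of level $\ell$ into one batch of level $\ell+1$.
\item Rebuild$(\ell)$ creates a new shuffled array and a new cuckoo table for level $\ell$.
\end{itemize}
Between two windows we first call Commit. Then, in increasing order of $\ell$, we call PushDown$(\ell)$ if an $(\ell+1)$-epoch has just ended. Finally we call Rebuild$(\ell)$ for each $\ell$ such that an $\ell$-epoch is about to start. All levels are also rebuilt before the first window. Every computation that runs in the ORAM is padded with dummy accesses to a fixed time budget.

\subsection{Insert$(x)$, Delete$(x)$ and Predecessor$(x)$ Operations}
All three operations call Locate$(x)$. Using the bucket of $x$ and the previous bucket, they find the largest key of $S_0$ that is at most $x$, and the largest that is smaller than $x$. An update is then stored at the client, together with this information.

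A query starts from the largest key $y\leq x$ of $S_0$. As long as $y$ is currently deleted, it replaces $y$ by the next smaller key of $S_0$. It returns the maximum of $y$ and all keys at most $x$ that were inserted in this window and are still present.

\paragraph{Analysis.}
By Invariant \ref{inv:base}, the client can skip the deleted keys without any probes, and the answer is correct. The information stored with an update preserves the invariant. Apart from Locate, an operation makes $O(1)$ ORAM accesses.

\subsection{Locate$(x)$ Procedure}
Let $\lambda$ be the length of the longest prefix of $x$ with value $1$. We find the $s$ digits of $\lambda$ in base $t$ in $s$ \emph{stages}, starting with the most significant digit. In the stage for the digit of weight $t^i$, we already know $a=t^{i+1}\lfloor\lambda/t^{i+1}\rfloor$. The \emph{candidates} of the stage are the prefixes of $x$ of lengths $a+jt^i\leq w$, for $1\leq j<t$. The stage has three steps.
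\begin{enumerate}
\item Compute a guess $j$ for the digit, one bit at a time, by a binary search with $\log t$ calls to Lookup on candidates. A question about a length above $w$ gets the answer $0$ and is replaced by a dummy call.
\item Check in the dictionary that the prefix of length $a+jt^i$ has value $1$, and that the prefix of length $a+(j+1)t^i$ has value $0$ or does not exist. If the check does not pass, the stage \emph{fails}.
\item If the stage failed, repeat the binary search with ExactLookup. Otherwise make $\log t$ dummy calls to ExactLookup.
\end{enumerate}
After the last stage, we fetch the dictionary entry of the prefix of length $\lambda$. If $\lambda=w$ or the next bit of $x$ is $1$, then $x$ falls into the bucket of the largest separator extending this prefix. Otherwise it falls into the bucket just before the smallest such separator.

\paragraph{Analysis.}
The check passes exactly when $j$ is the right digit, and ExactLookup is always right. So every stage ends with the right digit, and from then on the client knows the values of all candidates of the stage. Each answer in step 1 is one bit of $j$, so a stage fails if and only if one of its calls to Lookup errs. Locate makes $u$ calls to Lookup, $u$ calls to ExactLookup and $O(1)$ ORAM accesses.

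We check after every digit, and not only at the end, so that errors have little influence on which strings are asked about. The next definition makes this precise.

\begin{definition}[Relevant and Regular Strings]\label{def:regular}
A string is \emph{relevant} in a window if it is a candidate of a stage in that window, or if its value changes at the end of the window. It is \emph{regular} in the window if step 1 of some stage would ask about it when all answers are right, or if its value changes at the end of the window.
\end{definition}

Both sets are determined by the operations and the marks. In particular, they do not depend on $h$.

\subsection{Lookup$(q)$ Procedure}
If $q$ was passed to Lookup earlier in this window, that happened in an earlier stage. The client then knows $\Val(q)$ and returns it, and the call has depth $0$. Otherwise we do the following for $\ell=0,\dots,H-1$, where $p$ is the group of $q$ on level $\ell$.
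\begin{enumerate}
\item Compute $c=\Count(\ell,p)$. If $c\geq K$, stop and return $0$.
\item Read the cell $(p,c)$ from the shuffled array, and request the name $(p,c)$ from the cuckoo table. This gives all summaries of $p$ on level $\ell$. If the name is absent, $p$ has no stray records.
\item If one of the summaries is full, stop and return $0$. Otherwise, if some record has the same fingerprint as $q$, stop and return the value of the first such record in the search order.
\end{enumerate}
If the loop ends without stopping, we return the initial value of $q$. On each level where step 2 is not executed, we read an unused dummy cell and request a new dummy name. A dummy call does this on all levels.

\paragraph{Analysis.}
We first show that step 1 needs no probes. The client knows the hashes and depths of the calls in the current window. Consider a record of a string $q'$ on a level $i<\ell$. If $h(q')$ begins with $p$, then $q'$ and $q$ have the same group on level $i$. So it is enough to examine the records of that group. The call did not stop on level $i$. Hence it has seen all of these records, and each of their fingerprints differs from that of $q$. For each of them the client therefore knows the depth and the first position at which $h(q')$ and $h(q)$ differ. This decides whether the record contributes to $\Count(\ell,p)$.

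For Invariant \ref{inv:single}, suppose that Lookup$(q)$ was called before in the current $\ell$-epoch. If this was in the current window, the new call has depth $0$. Otherwise $q$ has a regular or stray record on some level $i<\ell$. If the new call reads level $i$, it finds a full summary or a matching fingerprint and stops. So its depth is at most $i+1\leq\ell$.

A call that executes step 2 on level $\ell$ reads the cell $(p,\Count(\ell,p))$ and increases $\Count(\ell,p)$ by one. No other count on level $\ell$ changes. So Invariant \ref{inv:copies} is preserved. A call makes $O(H)$ probes.

\subsection{ExactLookup$(q)$ Procedure}
If $q$ was passed to ExactLookup earlier in this window, we return the earlier answer. Otherwise we request the name $q$ from the cuckoo tables of levels $0,1,\dots$ until it is found, and return its value. If it is not found, we return the initial value. On each level where $q$ is not requested, we request a new dummy name.

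\paragraph{Analysis.}
Lower-numbered levels cover later windows, so the answer is right by Invariant \ref{inv:val}. After a call, $q$ is remembered by the client until the end of the window. For the rest of the $\ell$-epoch it has an exact record on one of the levels $0,\dots,\ell-1$. This gives the second part of Invariant \ref{inv:single}. A call makes $O(H)$ probes.

\subsection{Commit$()$ Procedure}
Let $R$ and $R'$ be the separators of the ending window and of the next window. We first apply the net effect of the stored updates to the old buckets. For each $z\in R\triangle R'$, let $z^+$ be the next element of $R\cup R'$, or $2^w$ if there is none. The keys in $[z,z^+)$ lie in one old bucket and belong in one new bucket, and we move them there one by one. No other key changes its bucket. We then update the list of separators and the dictionary, and note which strings change their value. The time budget is $O(W)$ ORAM accesses.

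Next we create the records. Each carries the value that its string has \emph{after} these changes.
\begin{itemize}
\item Each string that was passed to Lookup in this window, or whose value changed, gets one record. The record is regular if the string is regular in this window, and stray otherwise. Its depth is that of the first call on the string in this window, or $0$ if there was no call.
\item Each string that was passed to ExactLookup in this window, or whose value changed, gets an exact record of depth $0$.
\end{itemize}
The regular records go into a new buffer and filter at the root of the filter tree. The other records are appended to the log.

\paragraph{Analysis.}
Invariant \ref{inv:base} holds for the next window by construction. The update of the base structure takes $O(1)$ accesses for each updated or moved key, and $O(w)$ accesses for each element of $R\triangle R'$. The client can tell which strings are regular, since it knows all the right digits.

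For Invariant \ref{inv:val}, note that every change of $\Val(q)$ creates both a regular and an exact record. This proves the claims about exact records and about strings without records. Now consider the newest batch with a regular or stray record of $q$. The value has not changed since the epoch of this batch. If the batch has a regular record of $q$, that record was made at or after the last change. Otherwise the value did not change during the epoch either, and the stray record is right.

The calls of the window that had positive depth are replaced by one record each, with the same string and depth. So $\Count(\ell,p)$ is unchanged for every $\ell$ whose epoch continues, and Invariant \ref{inv:copies} is preserved for these levels.

\subsection{PushDown$(\ell)$ Procedure}
We visit the nodes of level $\ell$ in order. At each node we load its $t$ buffers, merge the records of equal strings, and split the result according to the next $\log t$ bits of the hash. For each child we write one new buffer, padded to its capacity, and the corresponding filter. Level $\ell$ is then empty.

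\paragraph{Analysis.}
The procedure needs $O(tT_0)$ words of client memory and makes $O(T_{\ell+1})$ probes at fixed addresses. Consider a level $i$ whose epoch continues, so that $i>\ell+1$. By Invariant \ref{inv:single}, at most one of the merged records of any string has depth greater than $i$. Taking the largest depth therefore leaves $\Count(i,p)$ unchanged. The same holds for the stray records, which are merged when Rebuild reads the log.

\subsection{Rebuild$(\ell)$ Procedure}
We scan the filters of level $\ell$ node by node, write out all cells in order, and shuffle them with fresh randomness (Lemma \ref{lem:shuffle}). The buffers are not read. Then, inside the ORAM, we sort the part of the log that level $\ell$ covers, compute the entries of the cuckoo table, and build the table with fresh randomness (Lemma \ref{lem:cuckoo}). Finally we copy the table out of the ORAM, in order, to its own place on the server.

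\paragraph{Analysis.}
At the start of an $\ell$-epoch, levels $0,\dots,\ell-1$ are empty. So all counts on level $\ell$ are zero, and Invariant \ref{inv:copies} holds for the new array.

The filters and the cells occupy $O(t^4T_\ell\log w/w)$ words. The shuffle makes $O(1+\kappa/\log m)$ passes over them. By \eqref{eq:slack}, this is $O(T_\ell)$ probes. It is here that the summaries pay off, since reading the buffers even once could take $\Theta(tT_\ell)$ probes. The cuckoo table has $O(t^{\ell+1}w^3)$ entries, and we give its construction a budget of $O(t^{\ell+1}w^3\log n)$ ORAM accesses.

\section{Analysis}\label{sec:analysis}
We first describe the two kinds of tables. We then show that Lookup rarely errs and that overflows are unlikely. Finally we prove Theorems \ref{thm:oblivious} and \ref{thm:cost}, which together give Theorem \ref{thm:main}.

\subsection{Shuffled Arrays and Cuckoo Tables}
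The first lemma follows the analysis of Hoang, Morris and Rogaway \cite{HMR}. We give the proof because our implementation reveals the round keys.

\begin{lemma}\label{lem:shuffle}
Let $N\leq n^{O(1)}$ cells be packed into $L$ words, where $N$ and $L$ are powers of two. The client can rearrange the cells by a random permutation $\pi$ with $O(L(1+\kappa/\log m))$ probes, and can evaluate $\pi$ without probes. For any fixed distinct cells $z_1,\dots,z_r$ with $r\leq N/2$, the following two distributions have statistical distance $2^{-\Omega(\kappa)}$:
\begin{itemize}
\item the view of the rearrangement, together with $(\pi(z_1),\dots,\pi(z_r))$;
\item the same view, together with an independent uniform tuple of $r$ distinct positions.
\end{itemize}
\end{lemma}

\begin{proof}
Identify positions with strings of $\log N$ bits, of which the first $\log L$ name the word. There are $\kappa$ rounds. Each round has a uniform \emph{round key} $k$, and swaps each pair of positions $\{a,a\oplus k\}$ independently with probability $1/2$. All choices come from the random function, so the client can follow any cell through the rounds.

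We perform $\lfloor\log m\rfloor-1$ rounds in one pass. The first $\log L$ bits of their round keys span a space of at most $m/2$ elements, and during these rounds no cell leaves its coset of words. So we load, permute and write back one coset at a time. The view depends only on the round keys.

Fix $i\leq r$. After $\tau$ rounds, condition on the round keys so far and on the trajectories of $z_1,\dots,z_{i-1}$. There are $F=N-i+1\geq N/2$ \emph{free} positions that these cells do not occupy. Let $\rho(a)$ be the conditional probability that $z_i$ is at the free position $a$, and let $\Phi_\tau=\sum_a(\rho(a)-1/F)^2$. Initially $\Phi_0\leq1$.

Consider the next round. If a free position is paired with an occupied one, the trajectories reveal whether they are swapped, and the value of $\rho$ simply follows the free position. If two free positions $a,b$ are paired, their values are averaged, which decreases $\Phi$ by $(\rho(a)-\rho(b))^2/2$. Each pair is formed with probability $1/N$, and $\sum_{\{a,b\}}(\rho(a)-\rho(b))^2=F\Phi_\tau$. So the conditional expectation of $\Phi_{\tau+1}$ is $(1-F/(2N))\Phi_\tau\leq\frac34\Phi_\tau$.

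By the Cauchy--Schwarz inequality, the expected distance of the final $\rho$ from uniform is at most $\sqrt N(3/4)^{\kappa/2}$. By convexity, this remains true if we condition only on the round keys and on $\pi(z_1),\dots,\pi(z_{i-1})$. Summing over $i$ bounds the distance in the lemma by $N^{3/2}(3/4)^{\kappa/2}$.
\end{proof}

The second lemma is cuckoo hashing with a stash \cite{KMW,GM}.

\begin{lemma}\label{lem:cuckoo}
Let $\kappa\leq D\leq n^{O(1)}$. A fixed set of at most $D$ entries with distinct names can be stored, in $O(D)$ time and except with probability $2^{-\Omega(\kappa)}$, in a table of $O(D)$ words and a stash of fewer than $\kappa$ entries. A request reads two places in the table. For any fixed sequence of distinct names, stored or not, these places are independent and uniform in the two halves of the table.
\end{lemma}

\begin{proof}
Each half has $M=32D$ places, and a fresh random function gives each name one place in each half. A request always reads both places, even if the entry is in the stash. This proves the last claim.

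The stored entries are the edges of a bipartite multigraph on the places. The probability that some $\kappa$ edges span at most $\kappa+1$ vertices is at most
\[
\binom D\kappa\binom{2M}{\kappa+1}\left(\frac{\kappa+1}{2M}\right)^{2\kappa}\leq eM\left(\frac{e^2D}M\right)^{\kappa}\leq eM4^{-\kappa}.
\]
Suppose that there are no such edges. Then the components that contain a cycle have fewer than $\kappa$ edges in total. Otherwise we could list their edges component by component, keeping the listed part of each component connected, and the first $\kappa$ edges would span at most $\kappa+1$ vertices. We put the edges of these components in the stash. Every other component is a tree. We root it and store each edge at its lower endpoint.
\end{proof}

\subsection{Errors and Overflows}
Fix the sequence of operations. The \emph{ideal execution} is the one in which the ORAM is always right and nothing aborts, because all capacities, stashes and time budgets are unlimited. It satisfies the invariants. The lemmas in this subsection refer to it.

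\begin{lemma}\label{lem:base}
Except with negligible probability, the following hold in every window. Each bucket has at most $W$ keys at the start of the window, at most $3\kappa$ separators change at its end, and Commit moves at most $13W$ keys.
\end{lemma}

\begin{proof}
The set $S_0$ is determined by the operations. A given run of $W$ consecutive keys is unmarked with probability at most $e^{-W/P}=e^{-\kappa}$, which gives the first claim.

Let $U$ be the set of keys named by the updates of the window. Only marked keys of $U$ can be in $R\triangle R'$. Their expected number is at most $\kappa$, so a Chernoff bound gives the second claim.

Now fix the marks of $U$, with at most $3\kappa$ keys marked. Starting from each marked key of $U$, reveal the marks of $S_0\setminus U$ in increasing order until a marked key appears, never revealing a mark twice. Every moved key outside $U$ is revealed in this way, and at most $3\kappa$ marked keys are revealed. So more than $12W$ keys are revealed only if $12W$ independent marks, of which $12\kappa$ are expected to be positive, include at most $3\kappa$ positive ones. This has probability $2^{-\Omega(\kappa)}$. Adding the at most $W$ keys of $U$ gives the third claim. A union bound over all windows and runs completes the proof.
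\end{proof}

From now on we fix marks that satisfy Lemma \ref{lem:base}. At most $3\kappa w$ values change after each window. So a window has at most $Wu+3\kappa w\leq T_0$ regular strings, and at most $Wst+3\kappa w\leq tT_0$ relevant strings. These sets are now fixed, while $h$ is still random.

\begin{lemma}\label{lem:errors}
Except with negligible probability, at most $\kappa^2$ stages fail in each window.
\end{lemma}

\begin{proof}
Fix a window and let $Y$ be its set of relevant strings. Let $Y_\ell\supseteq Y$ be the set of strings that are relevant in some window of the same $(\ell+1)$-epoch. Then $|Y_\ell|\leq t^2T_\ell=2^{d_\ell}/t$. A \emph{witness} for $q\in Y$ consists of $q$, a level $\ell$, and one of the following:
\begin{itemize}
\item $K$ strings of $Y_\ell\setminus\{q\}$ whose hashes agree with $h(q)$ on the first $d_\ell$ bits;
\item one string of $Y_\ell\setminus\{q\}$ whose hash agrees with $h(q)$ on the first $d_\ell+f$ bits.
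\end{itemize}

Only the first call Lookup$(q)$ in the window can err. We claim that it is right if $q$ has no witness. Suppose that it reaches level $\ell$. Then $q$ was not passed to Lookup earlier in this $\ell$-epoch, since otherwise the call would have stopped already. By Invariants \ref{inv:single} and \ref{inv:copies}, $\Count(\ell,p)$ counts calls on distinct strings of $Y_\ell\setminus\{q\}$ in the group $p$ of $q$, so it is less than $K$. All records on level $\ell$ are records of strings in $Y_\ell$. So no summary of $p$ is full, and a matching fingerprint can only belong to $q$ itself. The call therefore returns the value of the first record of $q$ in the search order, or the initial value if there is none. This is right by Invariant \ref{inv:val}.

It remains to count the strings that have a witness. The expected number of witnesses is at most
\[
|Y|\sum_{\ell<H}\left(\binom{|Y_\ell|}K2^{-Kd_\ell}+|Y_\ell|\,2^{-d_\ell-f}\right)\leq tT_0\cdot H\cdot2t^{-K}\leq1 .
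\]
Potential witnesses on disjoint sets of strings occur independently. So there are $\kappa$ pairwise disjoint witnesses with probability at most $1/\kappa!$. All strings of a witness have the same group on level $0$, and hence witnesses in different groups of level $0$ are disjoint. Except with probability $1/\kappa!$, fewer than $\kappa$ of these groups contain a witness.

Finally, since $|Y|\leq2^{d_0}$, the probability that some group of level $0$ contains $\kappa$ strings of $Y$ is at most $2^{d_0}/\kappa!$. Outside these two events, at most $\kappa^2$ strings have a witness, and each makes at most one stage fail. A union bound over the windows completes the proof.
\end{proof}

\begin{lemma}\label{lem:overflow}
Except with negligible probability, the ideal execution stays within all capacities and time budgets, and uses $O(n)$ words of the ORAM.
\end{lemma}

\begin{proof}
We go through the components, assuming the conclusions of the last two lemmas.

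\noindent\textbf{Base structure:} A bucket has at most $3W$ keys at any time during Commit, so Theorem \ref{thm:fusion} applies. Commit takes $O(W+\kappa w)=O(W)$ accesses. Only $O(n/P)$ separators are ever created, so at most $n/w^3$ strings ever enter the dictionary. A given slot receives $\kappa$ of them with probability at most $1/\kappa!$. We allocate the memory of each bucket on demand in pages of $P$ words, with a page table of $O(\kappa)$ words. There are $O(n/P)$ buckets and $O(n)$ insertions into buckets, so the total space is $O(n)$.

\noindent\textbf{Buffers:} The regular records of an $\ell$-epoch have distinct strings, drawn from a set of at most $T_\ell$ strings that does not depend on $h$. Each string of this set goes to an independent uniform node among the $t^\ell$ nodes of level $\ell$. By a Chernoff bound, a given buffer receives more than $2T_0$ records with probability at most $e^{-T_0/3}$. This is why the stray records, which do depend on $h$, are kept out of the tree.

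\noindent\textbf{Log:} Stray records and real calls to ExactLookup arise only in failed stages. So a window adds at most $2\kappa^2\log t+3\kappa w\leq w^3$ records to the log. The log and the work space of Rebuild take $O(tw^3n/W)=O(n)$ words.

\noindent\textbf{Stashes:} The entries of a cuckoo table do not depend on its own random function, so Lemma \ref{lem:cuckoo} applies.

A union bound over $n^{O(1)}$ slots, buffers and tables completes the proof.
\end{proof}

\subsection{Correctness and Obliviousness}
\begin{theorem}[Correctness and Obliviousness]\label{thm:oblivious}
For every sequence of $n$ operations, all answers are correct except with negligible probability. The view is within negligible statistical distance of a distribution that does not depend on the sequence.
\end{theorem}

\begin{proof}
Fix all randomness except that of the ORAM, in such a way that the conclusion of Lemma \ref{lem:overflow} holds. The ideal execution then makes a fixed sequence of ORAM accesses. Because of the padding, their number and timing do not depend on the operations. By Theorem \ref{thm:oram}, up to a negligible error, the ORAM answers them correctly and its probes are distributed as for a sequence of dummy accesses. When it answers correctly, the real execution is the ideal one, whose answers are right by Section \ref{sec:ops}. This proves the first claim. It also shows that we only need to consider the probes that the ideal execution makes outside the ORAM.

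The probes to buffers and filters, and those that write out cells and cuckoo tables, go to fixed addresses at fixed times. What remains are the shuffles and the requests to the two kinds of tables. Their number and timing are fixed as well.

Now condition only on the marks and on $h$. In the ideal execution, a request to a table is answered correctly whatever the layout of the table is. So the cells and names that are requested are now fixed, while all shuffles and all cuckoo hash functions are still independent and random. Consider the two tables of level $\ell$ during one $\ell$-epoch.
\begin{itemize}
\item The requested cells are distinct, by Invariant \ref{inv:copies} and because dummy cells are not reused. There are at most $t^\ell Wu\leq T_\ell$ requests, which is less than half the number of cells. By Lemma \ref{lem:shuffle}, up to a negligible error, the server sees a shuffle with uniform round keys, followed by the words that contain an independent uniform tuple of distinct positions.
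\item The requested names are distinct. This follows from Invariant \ref{inv:copies} for the names $(p,c)$, from Invariant \ref{inv:single} for the names $q$, and by construction for dummy names. By Lemma \ref{lem:cuckoo}, the server sees independent uniform places.
\end{itemize}
Neither distribution depends on the operations, the marks or $h$. Summing the errors over the $n^{O(1)}$ tables proves the second claim.
\end{proof}

\subsection{Probe Complexity}
\begin{theorem}[Probe Complexity]\label{thm:cost}
The data structure performs $n$ operations with $O(n\log n)$ probes and at most $m$ words of client memory.
\end{theorem}

\begin{proof}
Recall that $uH=O(\log n)$ and $T_0=O(Wu)$. For each $\ell<H$, at most $2n/(Wt^\ell)$ many $\ell$-epochs are started.

\noindent\textbf{Lookups:} Each operation makes $2u$ calls to Lookup and ExactLookup, with $O(H)$ probes each. The total is $O(nuH)=O(n\log n)$.

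\noindent\textbf{Filter tree and shuffled arrays:} Writing a batch to level $\ell$ and rebuilding its shuffled array take $O(T_\ell)$ probes per $\ell$-epoch. This is $O(nT_0/W)=O(nu)$ probes per level, and $O(n\log n)$ over all levels.

\noindent\textbf{ORAM:} Each operation makes $O(1)$ accesses, and each Commit makes $O(W)$. The constructions of the cuckoo tables make
\[
\sum_{\ell<H}\frac{2n}{Wt^\ell}\cdot O(t^{\ell+1}w^3\log n)=O\left(\frac{nHtw^3\log n}{W}\right)=O(n)
\]
accesses, since $H$, $t$ and $\log n$ are at most $w$ and $W\geq w^6$. So there are $O(n)$ accesses in total, and they cost $O(n\log n)$ probes by Theorem \ref{thm:oram}.

The client uses $m/2$ words for the shuffles and $O(tT_0)=o(w^8)$ words for everything else.
\end{proof}

\section{Conclusion and Discussion}
We have shown that an oblivious search tree for integer keys needs only $O(\log n)$ amortized probes per operation, matching the lower bound of \cite{JLN}. In this range of parameters, oblivious predecessor search is no more expensive than oblivious access to an array, although the two problems have different complexities when nothing needs to be hidden.

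The assumption $w\log m\geq\log^{1+\varepsilon}n$ is used only in \eqref{eq:slack}, to shuffle the summaries in few enough passes. For $w=\Theta(\log n)$ and a polylogarithmic client, the gap between $\log n$ and $\log n\log\log n$ remains. Any argument that raises the lower bound in that case must break down once $m$ reaches $2^{\log^\varepsilon n}$. Our structure also relies on the bits of the keys. We do not know whether $O(\log n)$ probes suffice when keys can only be compared, or when rank queries must be supported as well.

\end{document}
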